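\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ho}{\mathsf H}
\DeclareMathOperator{\ch}{\mathsf{ch}}
\DeclareMathOperator{\gr}{\mathsf{gr}}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\sC}{\mathsf C}
\newcommand{\sst}{\mathsf{ss}}

\begin{document}

\title{A Differential on the Cohomology of Moduli Spaces of Stable Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

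\begin{abstract}
We construct an odd derivation of square zero on the cohomology ring of the moduli space of stable bundles of any rank and fixed coprime determinant on a curve. It preserves the Chern filtration, and its homology is an exterior algebra. The refined Poincar\'e polynomial of this homology specialises at $t=-1$ to the product which Lim, Moreira, and Pi conjecture for the cohomology itself. This reduces their conjecture, in every rank, to the strictness of the derivation. We do not prove strictness, so the conjecture itself is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology of the moduli space of stable bundles on a curve is generated by tautological classes; see \cite{AB}. Counting these classes by the degree of the Chern character they come from defines the \emph{Chern filtration}, introduced in this setting by Lim, Moreira, and Pi \cite{LMP}. It is a finer invariant than the Betti numbers, because it depends on the relations between the generators.

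Let $C$ be a smooth projective complex curve of genus $g\ge2$, and let $r\ge 2$ and $d$ be coprime integers. Let $N$ be the moduli space of stable bundles of rank $r$ with a fixed determinant of degree $d$, and let $\cU$ be a universal bundle on $N\times C$. We fix a point $p\in C$ with class $\omega$, and a symplectic basis $e_1,\dots,e_{2g}$ of $\Ho^1(C,\IQ)$ with $e_je_{j+g}=\omega$. The tautological classes $a_k\in \Ho^{2k}(N)$, $b_k^j\in\Ho^{2k-1}(N)$, and $f_k\in \Ho^{2k-2}(N)$ are defined by
\begin{equation}\label{eq:taut}
 \ch(\cU)\exp\bigl(-c_1(\cU_p)/r\bigr)=\sum_{k\ge 0}\Bigl(a_k\otimes 1+\sum_{j=1}^{2g}b_k^j\otimes e_j+f_k\otimes\omega\Bigr)\,.
\end{equation}
We give $a_k$, $b_k^j$, and $f_k$ the weight $k$, and write $\sC_i\subset \Ho^*(N)$ for the span of the monomials of weight at most $i$. Normalising by $c_1(\cU)$ instead of $c_1(\cU_p)$ only changes $f_k$ by a multiple of $a_{k-1}$, so it gives the same filtration. The refined Poincar\'e polynomial is
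\[
 \Omega(q,t):=\sum_{i,j}\dim \gr^{\sC}_i\Ho^{i+j}(N)\,q^it^j\,.
\]
In \cite{LMP}, it is computed for $r=2$, and the following formula is conjectured for every rank:
\begin{equation}\label{eq:conj}
 \Omega(q,-1)=\prod_{k=2}^r\bigl(1-(-q)^k\bigr)^{2g-2}\,.
\end{equation}
Up to sign, the coefficients of the left-hand side are the Euler characteristics of the spaces $\gr_i^\sC\Ho^*(N)$. Hence, it is natural to look for a differential which accounts for the cancellations. We construct such a differential and compute its homology.

\begin{theorem}\label{thm:main}
There is a unique odd derivation $Q$ of $\Ho^*(N)$ with
\begin{equation}\label{eq:Q}
 Q(a_k)=0\quad,\quad Q(b_k^j)=\delta_{j,1}\,k\,a_k\quad,\quad Q(f_k)=-(k-1)\,b_k^{g+1}
\end{equation}
for all $k$ and $j$. It has degree one, satisfies $Q^2=0$, and preserves the Chern filtration. Its homology is the exterior algebra
\[
 \Lambda:=\bigwedge\bigl\langle\, b_k^j\mid 2\le k\le r\,,\ j\notin\{1,g+1\}\bigr\rangle\,.
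\]
\end{theorem}

As a graded algebra, $\Lambda$ is the cohomology of $SU(r)^{2g-2}$. In particular, it does not depend on $d$. We also determine the filtration on it.

\begin{theorem}\label{thm:chern}
\begin{enumerate}
\item[(i)] The filtration induced by $\sC$ on the homology $\Lambda$ is the filtration by weight. Hence, the analogue of \eqref{eq:conj} holds for the homology of $Q$ in every rank.
\item[(ii)] There are Laurent polynomials $P_m(q,t)$ with non-negative integer coefficients, almost all zero, such that
\[
 \Omega(q,t)=\prod_{k=2}^r\bigl(1+q^kt^{k-1}\bigr)^{2g-2}+\sum_{m\ge0}\bigl(1+q^{-m}t^{m+1}\bigr)P_m(q,t)\,.
\]
\item[(iii)] If $Q$ is strict, which means $\operatorname{im}(Q)\cap\sC_i=Q(\sC_i)$ for all $i$, then one can take $P_m=0$ for all $m>0$, and \eqref{eq:conj} holds.
\end{enumerate}
\end{theorem}

We have not been able to decide whether $Q$ is strict. Thus, our results fall short of \eqref{eq:conj}: they prove the formula on the last page of a spectral sequence, while the conjecture concerns the first page.

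The proof of Theorem \ref{thm:main} has three steps.
\begin{itemize}
\item In rank one, $Q$ is a Koszul differential. Its tensor powers induce a differential on the cohomology of the stack of all bundles, whose homology is given by the K\"unneth formula for graded symmetric powers.
\item This differential preserves the Mumford relations.
\item On every unstable stratum, it is twisted by a non-zero class of degree one. This makes the ideal of relations acyclic.
\end{itemize}

Several ingredients are well-known. The completeness of the generalised Mumford relations is due to Kirwan \cite{Kir} in rank two and to Earl and Kirwan \cite{EK} in general. We prove the parabolic variant that we need, using the description of the diagonal of Ellingsrud--Str{\o}mme \cite{ES} and Beauville \cite{Bea}. The idea to test a derivation on Mumford relations comes from the study of Virasoro operators; see \cite{BLM}, \cite{KLMP}, \cite{LM}. Odd operators of a similar shape occur in the Gromov--Witten theory of curves \cite{OP} and on the cohomology of moduli spaces of Higgs bundles \cite{HMMS}. To the best of our knowledge, the computation of the homology and its relation to \eqref{eq:conj} are new.

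In Section \ref{sect:prelim}, we recall the cohomology of stacks of bundles and parabolic bundles, and prove the completeness of the relations. In Section \ref{sect:der}, we construct the derivations and show that they preserve these relations. Theorem \ref{thm:main} is proved in Section \ref{sect:proof}. In Section \ref{sect:chern}, we prove Theorem \ref{thm:chern} and explain what is missing for \eqref{eq:conj}.

\section{Preliminaries}\label{sect:prelim}

\subsection{General Conventions}

Cohomology is taken with rational coefficients. Tensor products and derivations follow the Koszul sign rule. For a $K$-theory class $K$ of rank $n$, we write
\[
 c_z(K):=\sum_{j\ge0}c_j(K)\,z^{n-j}\,.
\]
This Laurent series in $z^{-1}$ is multiplicative in $K$. For a line bundle $\cL$, we have $c_z(K\otimes\cL)=c_{z+c_1(\cL)}(K)$, where the right-hand side is expanded in $z^{-1}$.

\subsection{The Stack of Bundles}

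Let $\fB(r,d)$ be the stack of all vector bundles of rank $r$ and degree $d$ on $C$. Until Section \ref{sect:proof}, we allow all $r\ge1$ and all $d$. We denote the K\"unneth components of $\ch_k$ of the universal bundle again by $a_k$, $b_k^j$, and $f_k$. In particular, $a_0=r$ and $f_1=d$. By \cite[Sect.\ 2]{AB}, the algebra
\[A(r,d):=\Ho^*(\fB(r,d))\]
is the free graded commutative algebra on $a_k$, $b_k^j$ for $1\le k\le r$ and $f_k$ for $2\le k\le r$.

In rank one, we write $x=a_1$, $\psi^j=b_1^j$, and $\theta=\sum_{j=1}^g\psi^j\psi^{j+g}$. Since $(\sum_j\psi^j\otimes e_j)^2=-2\theta\otimes\omega$, we have
\begin{equation}\label{eq:rankone}
 a_k=\frac{x^k}{k!}\quad,\quad b_k^j=\frac{\psi^jx^{k-1}}{(k-1)!}\quad,\quad f_k=\frac{d\,x^{k-1}}{(k-1)!}-\frac{\theta\, x^{k-2}}{(k-2)!}\,,
\end{equation}
where terms with a negative power of $x$ are omitted.

\begin{lemma}\label{lem:inj}
Pull-back along the direct sum maps gives an injection
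\[
 A(r,d)\hookrightarrow\prod_{d_1+\dots+d_r=d}A(1,d_1)\otimes\dots\otimes A(1,d_r)\,.
\]
\end{lemma}

\begin{proof}
The Chern character is additive. Hence, by \eqref{eq:rankone}, the components of this map are the specialisations of one homomorphism
\[
 A(r,d)\to R:=\IQ[x_i,d_i]\big/\bigl(\textstyle\sum_id_i-d\bigr)\otimes\bigwedge\langle\psi_i^j\rangle
\]
at integer values of the variables $d_i$. These values are Zariski dense, so it suffices to show that this homomorphism is injective.

The source is free over $\IQ[a_1,\dots,a_r]=\IQ[x_1,\dots,x_r]^{\mathfrak S_r}$, so we may extend scalars to the field $\IQ(x_1,\dots,x_r)$. Over this field, the matrix $\bigl(x_i^{k-1}/(k-1)!\bigr)_{1\le i,k\le r}$ is invertible. Hence, we can solve for the $\psi_i^j$ in terms of the $b_k^j$, and then for the $d_i$ in terms of the $b_k^j$ and $f_k$. This gives an inverse.
\end{proof}

\subsection{Parabolic Bundles}\label{subsect:par}

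We use parabolic bundles in order to avoid strictly semi-stable Harder--Narasimhan factors. For the facts recalled in this subsection, see \cite{MS}, \cite{BY}, and \cite{Nit}.

Fix weights $0<w_1<\dots<w_r<1/r^2$ such that $1,w_1,\dots,w_r$ are linearly independent over $\IQ$. A \emph{type} is a pair $\tau=(S,e)$ of a non-empty subset $S\subset\{1,\dots,r\}$ and an integer $e$. A parabolic bundle of type $\tau$ is a bundle of rank $|S|$ and degree $e$ with a complete flag in the fibre over $p$, whose graded pieces carry the weights $w_i$ for $i\in S$. Its slope is
\[
 \mu(\tau)=\frac1{|S|}\Bigl(e+\sum_{i\in S}w_i\Bigr)\,.
\]
Different types have different slopes, so semi-stability implies stability.

The stack $\fP(\tau)$ of parabolic bundles of type $\tau$ is a flag bundle over $\fB(|S|,e)$. Let $\cL_i$ be the graded pieces of the universal flag, and $y_i=c_1(\cL_i)$. Then
\begin{equation}\label{eq:B}
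 B(\tau):=\Ho^*(\fP(\tau))=A(|S|,e)\otimes_{\IQ[a_1,\dots,a_{|S|}]}\IQ[y_i\mid i\in S]\,.
\end{equation}
The semi-stable locus is $\fP^\sst(\tau)\cong M(\tau)\times B\Gm$, where $M(\tau)$ is a connected smooth projective fine moduli space.

Let $\cE'$ and $\cE$ be families of parabolic bundles of types $\sigma=(S',e')$ and $\tau=(S,e)$, and let $\pi$ be the projection along $C$. We write $K(\cE',\cE)$ for the class of $-R\pi_*$ of the sheaf of parabolic homomorphisms. Concretely,
\begin{equation}\label{eq:K}
 K(\cE',\cE)=-R\pi_*(\cE'^\vee\otimes\cE)+\sum_{i\in S',\,j\in S,\,i>j}\cL_i'^\vee\otimes\cL_j\,.
\end{equation}
We denote its rank by $n(\sigma,\tau)$. On the locus where there are no non-zero parabolic homomorphisms, it is the class of a vector bundle.

For a real number $m>\mu(\tau)$, let $\fU(\tau,m)\subset\fP(\tau)$ be the open substack where all Harder--Narasimhan slopes are smaller than $m$. We set
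\[
 I(\tau,m):=\ker\bigl(B(\tau)\to\Ho^*(\fU(\tau,m))\bigr)\,.
\]
We call $\sigma=(S',e')$ \emph{destabilising} for $\tau$ if $S'\subsetneq S$ and $\mu(\sigma)>\mu(\tau)$. If $|S|=1$, there are no such types. Otherwise, their slopes form a sequence $m_1<m_2<\dots$ tending to infinity, and $\fU(\tau,m_1)=\fP^\sst(\tau)$.

Let $\sigma$ be the destabilising type of slope $m_\ell$, and set $\tau-\sigma:=(S\setminus S',e-e')$. The stratum $\fU(\tau,m_{\ell+1})\setminus\fU(\tau,m_\ell)$ is smooth. The direct sum map identifies its cohomology with that of
\[
 \fZ_\sigma:=\fP^\sst(\sigma)\times\fU(\tau-\sigma,m_\ell)\,.
\]
Its normal bundle pulls back to $K(\cE',\cE'')$, where $\cE'$ and $\cE''$ are the universal families of the two factors. The scalar automorphisms of $\cE'$ act on this bundle with non-zero weight, so its Euler class $\epsilon_\sigma$ is not a zero divisor. Hence, the Gysin sequence splits into short exact sequences
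\begin{equation}\label{eq:gysin}
 0\to\epsilon_\sigma\Ho^*(\fZ_\sigma)\to\Ho^*(\fU(\tau,m_{\ell+1}))\to\Ho^*(\fU(\tau,m_\ell))\to0\,,
\end{equation}
where the kernel is identified with $\epsilon_\sigma\Ho^*(\fZ_\sigma)$ by pull-back to $\fZ_\sigma$.

The codimensions $n(\sigma,\tau-\sigma)$ tend to infinity with $\ell$. It follows that $B(\tau)\to\Ho^*(\fU(\tau,m))$ is surjective for every $m$, and bijective in any given degree for $m\gg0$.

\subsection{Mumford Relations}

The argument for the following lemma is that of \cite{ES} and \cite{Bea}.

\begin{lemma}\label{lem:diag}
Let $\cF_1$ and $\cF_2$ be the two pull-backs of a universal family to $M(\sigma)\times M(\sigma)$, and let $\Delta$ be the diagonal. There is an integer $\nu>0$ such that $c_z\bigl(K(\cF_1,\cF_2)\bigr)-\nu[\Delta]z^{-1}$ is a polynomial in $z$.
\end{lemma}

\begin{proof}
Write $M=M(\sigma)$ and $n=n(\sigma,\sigma)=\dim M-1$. Represent $R\pi_*$ of the sheaf of parabolic homomorphisms by a complex $V^0\to V^1$ of vector bundles. By stability, this map is injective on the fibres away from $\Delta$. Along $\Delta$, its kernel is spanned by the identity.

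Let $\mathbb P(V^0)$ be the bundle of lines in $V^0$, and $\zeta=c_1(\mathcal O(1))$. The reduced zero locus of $\mathcal O(-1)\to V^1$ is a copy of $\Delta$ on which $\mathcal O(1)$ is trivial. It has the expected dimension $2\dim M-n-1$. Hence, the top Chern class of $V^1(1)$ is a positive multiple of its class. The push-forward of $\zeta^i\,c_{\mathsf{top}}(V^1(1))$ to $M\times M$ is $c_{n+1+i}(V^1-V^0)$. So this class equals $\nu[\Delta]$ for $i=0$ and vanishes for $i>0$.
\end{proof}

For $\sigma$ destabilising, consider the classes
\[
 c_j\bigl(K(\cE',\cE)\bigr)\in\Ho^*(\fP^\sst(\sigma))\otimes B(\tau)\quad\text{for $j>n(\sigma,\tau)$.}
\]
Let $J_\sigma\subset B(\tau)$ be the smallest ideal such that all of them lie in $\Ho^*(\fP^\sst(\sigma))\otimes J_\sigma$.

\begin{prop}\label{prop:complete}
The ideal $I(\tau,m)$ is the sum of the $J_\sigma$ over all destabilising $\sigma$ with $\mu(\sigma)\ge m$.
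\end{prop}

\begin{proof}
Let $\mu(\sigma)=m_\ell$. Over $\fP^\sst(\sigma)\times\fU(\tau,m_\ell)$, there are no non-zero parabolic homomorphisms, so $K(\cE',\cE)$ is a vector bundle. Hence, $J_\sigma\subset I(\tau,m_\ell)$.

In each degree, $I(\tau,m_\ell)$ vanishes for $\ell\gg0$. So, by \eqref{eq:gysin}, it suffices to show that the image of $J_\sigma$ in $\Ho^*(\fZ_\sigma)$ contains $\epsilon_\sigma\Ho^*(\fZ_\sigma)$.

Write $M=M(\sigma)$. The universal family on $\fP^\sst(\sigma)=M\times B\Gm$ is $\cF\otimes\cT$, where $\cT$ is the tautological line bundle on $B\Gm$. Set $s=c_1(\cT)$. We pull back $K=K(\cE',\cE)$ along
\[M\times\fZ_\sigma\to\fP^\sst(\sigma)\times\fP(\tau)\,,\]
where the first component classifies $\cF$. This gives
\[
 c_z(K)=c_{z+s}\bigl(K(\cF_1,\cF_2)\bigr)\cdot G(z)\quad\text{with}\quad G(z)=c_z\bigl(K(\cF_1,\cE'')\bigr)\,.
\]
Here, $G$ is a polynomial, because $K(\cF_1,\cE'')$ is a vector bundle. By Lemma \ref{lem:diag}, the part of $c_z(K)$ with negative powers of $z$ is
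\[
 \nu[\Delta]\,\frac{G(-s)}{z+s}=\nu[\Delta]\,\frac{\epsilon_\sigma}{z+s}\,.
\]
We take the coefficient of $z^{-1-i}$, multiply by $u\in\Ho^*(M)$, and integrate over the first factor $M$. This shows that the image of $J_\sigma$ contains $us^i\epsilon_\sigma$ for all $u$ and all $i\ge0$.

It remains to note that the classes $us^i$ generate $\Ho^*(\fZ_\sigma)$ as a $B(\tau)$-module. Indeed, the cohomology of the second factor of $\fZ_\sigma$ is generated by the $y_i$ with $i\in S\setminus S'$, which come from $B(\tau)$, and by the components of $\ch(\cE'')=\ch(\cE)-\ch(\cF\otimes\cT)$.
\end{proof}

\section{The Derivations}\label{sect:der}

\subsection{Construction on the Stacks}

In rank one, we consider the odd derivations
\[
 Q=x\,\frac{\partial}{\partial\psi^1}\quad,\quad D=\frac{\partial}{\partial\psi^1}\quad,\quad T=\frac{\partial}{\partial\psi^{g+1}}\,.
\]
They have square zero and anticommute. By \eqref{eq:rankone}, the derivation $Q$ satisfies \eqref{eq:Q} for all $k\ge1$, and
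\begin{equation}\label{eq:DT}
\begin{aligned}
 &D(a_k)=0\,,&&D(b_k^j)=\delta_{j,1}\,a_{k-1}\,,&&D(f_k)=-b_{k-1}^{g+1}\,,\\
 &T(a_k)=0\,,&&T(b_k^j)=\delta_{j,g+1}\,a_{k-1}\,,&&T(f_k)=b_{k-1}^{1}\,.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:der}
On every $A(r,d)$, there are odd derivations $Q$, $D$, and $T$ satisfying \eqref{eq:Q} and \eqref{eq:DT} for all $k\ge1$. They have square zero and anticommute. They are compatible with pull-back along the direct sum maps, where they act on tensor products by the Leibniz rule.
\end{lemma}

\begin{proof}
We define the derivations by \eqref{eq:Q} and \eqref{eq:DT} on the free generators. These formulae are linear in the components of the Chern character and do not involve the rank or the degree otherwise. Hence, the injection of Lemma \ref{lem:inj} intertwines the derivations.

It follows that the formulae for $k>r$, and the commutation rules, can be checked on sums of line bundles, where they hold. Since the formulae hold for all $k$ in every rank, additivity of the Chern character gives the compatibility with arbitrary direct sums.
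\end{proof}

The three derivations kill the classes $a_k$. Hence, by \eqref{eq:B}, they extend to $B(\tau)$ by sending the $y_i$ to zero. The extensions are still compatible with direct sums.

\subsection{The Action on the Relations}

Let $\sigma$ and $\tau$ be types of ranks $\rho'$ and $\rho$. On $B(\sigma)\otimes B(\tau)$, we mark classes and operators belonging to the first factor by a prime. Unmarked classes belong to the second factor, while unmarked operators act on both factors by the Leibniz rule.

\begin{lemma}\label{lem:chern}
The classes $c_j=c_j(K(\cE',\cE))$ satisfy $D(c_j)=T(c_j)=0$ and
\[
 Q(c_j)=\varphi\, c_j+D'(c_{j+1})\quad\text{where}\quad\varphi=\rho'\,b_1^{g+1}-\rho\,(b_1^{g+1})'\,.
\]
\end{lemma}

\begin{proof}
We have to show that $D$ and $T$ kill $c_z(K)$, and that
\begin{equation}\label{eq:eigen}
 (Q-zD')\,c_z(K)=\varphi\,c_z(K)\,.
\end{equation}
The second summand of \eqref{eq:K} contributes factors $z+y_j-y_i'$, which are killed by all the operators involved. So we can omit it. By Lemma \ref{lem:inj}, we may then assume that $\cE'$ and $\cE$ are sums of line bundles. Now, $c_z(K)$ is a product and $\varphi$ is a sum, both indexed by the pairs of summands. As $Q-zD'$ is a derivation, it suffices to consider two line bundles.

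In this case, let $x$, $\psi^j$, and $\theta$ denote the classes associated with $\cE'^\vee\otimes\cE$. Then $x$ and $\psi^j$ are the differences of the corresponding classes of $\cE$ and $\cE'$. In particular, they are killed by $D$ and $T$, and $\varphi=\psi^{g+1}$. By Grothendieck--Riemann--Roch, $\ch(K)=e^x(n+\theta)$, where $n$ is the rank of $K$. Hence,
\[
 c_z(K)=(z+x)^n\exp\Bigl(\frac\theta{z+x}\Bigr)\,.
\]
We have $Q(\theta)=x\psi^{g+1}$ and $D'(\theta)=-\psi^{g+1}$. Thus, $(Q-zD')(\theta)=(z+x)\psi^{g+1}$, which gives \eqref{eq:eigen}.
\end{proof}

\begin{prop}\label{prop:descend}
The ideals $I(\tau,m)$ are preserved by $Q$, $D$, and $T$. Hence, these derivations act on every $\Ho^*(\fU(\tau,m))$.
\end{prop}

\begin{proof}
We use induction on the rank of $\tau$. In rank one, the ideals are zero. In general, by Proposition \ref{prop:complete}, it suffices to show that every $J_\sigma$ is preserved.

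By induction, the derivations act on $H':=\Ho^*(\fP^\sst(\sigma))$. For $j>n(\sigma,\tau)$, Lemma \ref{lem:chern} gives the following identity in $H'\otimes B(\tau)$:
\[
 (1\otimes Q)(c_j)=\varphi\,c_j+D'(c_{j+1})-Q'(c_j)\,.
\]
The classes $c_j$ and $c_{j+1}$ lie in the ideal $H'\otimes J_\sigma$, which is preserved by $D'$ and $Q'$. Hence, the left-hand side lies in $H'\otimes J_\sigma$ too. This means that $Q$ maps the generators of $J_\sigma$ into $J_\sigma$.

For $D$ and $T$, we argue in the same way with $(1\otimes D)(c_j)=-D'(c_j)$ and $(1\otimes T)(c_j)=-T'(c_j)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

Let again $r$ and $d$ be coprime. We set $\tau=(\{1,\dots,r\},d)$ and $A=A(r,d)$, and write $\fB^\sst\subset\fB(r,d)$ for the semi-stable locus. As the weights are smaller than $1/r^2$, the stack $\fP^\sst(\tau)$ is the flag bundle over $\fB^\sst$.

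\subsection{Fixing the Determinant}

Consider the subalgebra
\[P:=\IQ[a_1]\otimes\bigwedge\langle b_1^1,\dots,b_1^{2g}\rangle\subset A\,.\]
Both $P$ and its augmentation ideal $P_+$ are preserved by $Q$. For a $P$-module $W$, we write $\overline W:=W/P_+W$.

\begin{lemma}\label{lem:free}
The graded $P$-modules $\Ho^*(\fU(\tau,m))$ and $\Ho^*(\fB^\sst)$ are free. There is an isomorphism $\overline{\Ho^*(\fB^\sst)}\cong\Ho^*(N)$ which sends $a_k$, $b_k^j$, and $f_k$ to the classes defined in \eqref{eq:taut}.
\end{lemma}

\begin{proof}
The group stack $\fB(1,0)$ acts on these stacks by tensor product. Hence, their cohomology rings are comodule algebras over the Hopf algebra $A(1,0)$. The isomorphism $A(1,0)\to P$ given by $x\mapsto a_1/r$ and $\psi^j\mapsto b_1^j/r$ is compatible with the coactions. So these rings are Hopf modules, hence free.

By \cite[Sect.\ 9]{AB}, we have $\Ho^*(\fB^\sst)\cong\Ho^*(N)\otimes\Ho^*(\mathsf{Jac}(C))\otimes\Ho^*(B\Gm)$, and the restriction to $\Ho^*(N\times B\Gm)=\Ho^*(N)[s]$ is surjective. Substituting $s=-c_1(\cU_p)/r$ gives a surjection onto $\Ho^*(N)$. It kills $P_+$ and has the asserted effect on the tautological classes. By freeness and comparison of Poincar\'e series, the induced map on $\overline{\Ho^*(\fB^\sst)}$ is an isomorphism.
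\end{proof}

The kernel of $A\to\Ho^*(\fB^\sst)$ is $A\cap I(\tau,m_1)$, which is preserved by $Q$. Together with Lemma \ref{lem:free}, this shows that $Q$ descends to $\Ho^*(N)$. It is unique because the tautological classes generate $\Ho^*(N)$. By \eqref{eq:Q}, it has degree one and square zero, and preserves the Chern filtration.

\subsection{Acyclicity of the Strata}

\begin{prop}\label{prop:acyclic}
For every destabilising type $\sigma$, the complex $\bigl(\epsilon_\sigma\Ho^*(\fZ_\sigma),Q\bigr)$ has a $P$-linear contracting homotopy.
\end{prop}

\begin{proof}
We mark the two factors of $\fZ_\sigma$ by one and two primes, so the ranks satisfy $r'+r''=r$. By Proposition \ref{prop:descend}, our derivations act on the cohomology of each factor.

The Chern classes of the bundle $K(\cE',\cE'')$ vanish above its rank. Hence, Lemma \ref{lem:chern} gives
\[
 Q(\epsilon_\sigma)=\varphi\,\epsilon_\sigma\quad\text{where}\quad\varphi=r'\,(b_1^{g+1})''-r''\,(b_1^{g+1})'\,.
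\]
Thus, multiplication by $\epsilon_\sigma$ identifies our complex with $\bigl(\Ho^*(\fZ_\sigma),Q+\varphi\bigr)$. Consider the odd derivation
\begin{equation}\label{eq:h}
 h:=\frac1{r''}\,T''-\frac1{r'}\,T'\,.
\end{equation}
It anticommutes with $Q$. By \eqref{eq:DT}, it sends $(b_1^{g+1})''$ to $1$ and $(b_1^{g+1})'$ to $-1$. Hence, it kills the generators $a_1'+a_1''$ and $(b_1^j)'+(b_1^j)''$ of $P$, so it is $P$-linear. Finally,
\[
 h\circ(Q+\varphi)+(Q+\varphi)\circ h=h(\varphi)=r'+r''=r\,.
\]
Therefore, $h/r$ is a contracting homotopy.
\end{proof}

\subsection{Computation of the Homology}

By Lemma \ref{lem:der} and Proposition \ref{prop:descend}, the sequences \eqref{eq:gysin} are exact sequences of complexes. By Lemma \ref{lem:free}, they split as sequences of graded $P$-modules, so they stay exact modulo $P_+$. Hence, by Proposition \ref{prop:acyclic}, all the maps
\[
 \overline{\Ho^*(\fU(\tau,m_{\ell+1}))}\to\overline{\Ho^*(\fU(\tau,m_\ell))}
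\]
are quasi-isomorphisms. This tower stabilises to $\overline{B(\tau)}$ in every degree. It follows that
\[\overline{B(\tau)}\to\overline{\Ho^*(\fP^\sst(\tau))}\]
is a quasi-isomorphism.

Choose a homogeneous basis of $\IQ[y_1,\dots,y_r]$ over $\IQ[a_1,\dots,a_r]$. Its elements are killed by $Q$. By the flag bundle formula, the last map is then a direct sum of $r!$ shifted copies of $\overline A\to\Ho^*(N)$. Hence, $\overline A\to\Ho^*(N)$ is a quasi-isomorphism too.

Now, $\overline A$ is the graded symmetric algebra of the complex $W$ with basis $a_k$, $b_k^j$, $f_k$ for $2\le k\le r$ and differential \eqref{eq:Q}. In characteristic zero, graded symmetric powers commute with taking homology. In $W$, the element $b_k^1$ cancels against $a_k$, and $f_k$ cancels against $b_k^{g+1}$. So the homology of $W$ has the basis $b_k^j$ with $j\notin\{1,g+1\}$. These classes are odd, so their graded symmetric algebra is the exterior algebra $\Lambda$. This proves Theorem \ref{thm:main}.

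\begin{example}
For $g=r=2$, the variety $N$ is an intersection of two quadrics in $\mathbb P^5$, with Betti numbers $1,0,1,4,1,0,1$. The differential is given by $f_2\mapsto-b_2^3$ and $b_2^1\mapsto2a_2$. The homology has the basis $1$, $b_2^2$, $b_2^4$, $b_2^2b_2^4$.
\end{example}

\section{The Chern Filtration}\label{sect:chern}

\subsection{Proof of Theorem \ref{thm:chern}}

Set $w:=(r+2)(r-1)(g-1)$. We use the following part of the determination of the top Chern degree by Lim, Moreira, and Pi.

\begin{theorem}[\cite{LMP}]\label{thm:LMP}
The integral $\int_N$ vanishes on $\sC_{w-1}$.
\end{theorem}

The algebra $\Lambda$ is graded by weight. The product $\eta$ of all its generators has weight $(2g-2)\sum_{k=2}^rk=w$ and degree $(2g-2)(r^2-1)=2\dim N$. By Theorem \ref{thm:main}, the class $\eta$ is not a boundary. As the top cohomology of $N$ is one-dimensional, it follows that $\int_N$ vanishes on boundaries and that $\int_N\eta\neq0$.

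Every element of $\Lambda$ of weight at most $i$ is represented by a cycle in $\sC_i$. Conversely, assume that $\lambda\in\Lambda$ is represented by a cycle in $\sC_i$, but that its component $\lambda_v$ of highest weight has weight $v>i$. Choose $\lambda'\in\Lambda$ of weight $w-v$ with $\lambda_v\lambda'=\eta$. Then $\int_N\lambda\lambda'=\int_N\eta\ne0$. On the other hand, $\lambda\lambda'$ is represented by a cycle in $\sC_{i+w-v}\subset\sC_{w-1}$, which contradicts Theorem \ref{thm:LMP}.

Hence, the induced filtration is the one by weight. Its refined Poincar\'e polynomial is $\prod_{k=2}^r(1+q^kt^{k-1})^{2g-2}$, which specialises at $t=-1$ to the right-hand side of \eqref{eq:conj}. This proves (i).

A finite-dimensional filtered complex of vector spaces is a direct sum of one-dimensional complexes and of two-dimensional acyclic complexes $\langle u,Qu\rangle$, with bases adapted to the filtration. The one-dimensional summands give the homology with its induced filtration.

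Consider a two-dimensional summand, where $u$ has filtration degree $i$ and cohomological degree $i+j$. Then $Qu$ has filtration degree $i-m$ for some $m\ge0$, and the summand contributes $q^it^j(1+q^{-m}t^{m+1})$ to $\Omega(q,t)$. This proves (ii).

The differential is strict if and only if $m=0$ for all these summands. In that case, their contributions are divisible by $1+t$, which proves (iii).

\subsection{What Remains Open}

Let $\overline I$ be the kernel of $\overline A\to\Ho^*(N)$, and let $\sC_i\overline A$ be the span of the monomials of weight at most $i$. On $\overline A$, the differential is homogeneous for the weight. So $\sC_i\overline A$ has the same Euler characteristic as the part of $\Lambda$ of weight at most $i$. Hence, \eqref{eq:conj} says precisely that all the complexes $\overline I\cap\sC_i\overline A$ have Euler characteristic zero.

We have shown that their union $\overline I$ is acyclic. However, the homotopies \eqref{eq:h} are only defined on the individual strata, and we have no bound on the weight of their lifts to $\overline I$. A contracting homotopy of $\overline I$ which preserves the subspaces $\overline I\cap\sC_i\overline A$ would prove \eqref{eq:conj}.

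\end{document}
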